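\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.06in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
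\newcommand{\cX}{\mathcal{X}}

\title{Automorphism towers of length at least $\beth_\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every countable ordinal $\alpha$, we construct a countable group whose automorphism tower has length at least $\beth_\alpha$. If $\kappa^{\aleph_0}=\kappa$ and $\alpha<\kappa^+$, we obtain length at least $\beth_\alpha(\kappa)$ from a group of cardinality $\kappa$. Hence no fixed transfinite iterate of the power set operation bounds the length in Hamkins' termination theorem.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Conjugation maps any group $G$ to $\aut(G)$, with the center as kernel. Iterating this map, with direct limits at limit ordinals, produces the automorphism tower $G=G_0\to G_1\to\cdots\to G_\gamma\to\cdots$. Its length $\tau(G)$ is the least $\gamma$ for which $G_\gamma\to G_{\gamma+1}$ is an isomorphism.

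Most of what is known concerns centerless groups. For these, $\tau(G)$ is finite when $G$ is finite \cite{Wielandt}, and $\tau(G)<(2^{|G|})^+$ when $G$ is infinite \cite{Thomas,ThomasII} (see also \cite{KS}). Long centerless towers were obtained by forcing in \cite{JST}, and at strong limit singular cardinals of uncountable cofinality in \cite{Shelah}. Recently Halevi and Kaplan \cite{HK} reached length $\kappa^+$ in every infinite cardinality $\kappa$.

Hamkins \cite{Hamkins} proved that the tower of an arbitrary group terminates, and that it does so below any inaccessible cardinal greater than $|G|$. He asked how long it can be in terms of $|G|$ \cite{HamkinsTalk} (see also \cite[Chapter 5]{ThomasBook}). An example in \cite{Hamkins}, due to the referee of that paper, is a countable group with $|G_2|=2^{2^{\aleph_0}}$, so the proof of Thomas' bound does not extend. We show that the bound itself fails, and that it still fails if the power set is iterated any fixed number of times.

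\begin{theorem*}[Theorem \ref{T:main}]
Let $\kappa$ be an infinite cardinal and $\alpha$ an ordinal which is countable or satisfies $|\alpha|^{\aleph_0}\leq\kappa$. Then there is a group $G$ of cardinality $\kappa$ with $\tau(G)\geq\beth_\alpha(\kappa)$. Moreover, $G_\gamma$ is centerless for some $\gamma<\kappa^+$.
\end{theorem*}

Here $\beth_\alpha(\kappa)$ is the result of applying the power set operation $\alpha$ times to $\kappa$. The theorem is proved in ZFC. It is sharp for countable groups that become centerless at a countable stage: the supremum of their lengths is exactly $\beth_{\omega_1}$ (Corollary \ref{C:main}). We do not determine the supremum over all countable groups, and the method says nothing about finite groups.

Throughout, $k=\FF_2$, algebras are nonzero unital $k$-algebras, and $\Hom$ and $\otimes$ without subscript are over $k$. For a group $G$ we write $G^2$ for the subgroup generated by the squares, and $Z^1(G,M)$ for the group of derivations into a module $M$. If a derivation vanishes on a normal subgroup, then its values are fixed by that subgroup. A module is \emph{rigid} if it has no automorphism but the identity. The \emph{upper central series} of a $W$-module $M$ is given by $\zeta_0=0$, $\zeta_{\xi+1}=\{x:(w-1)x\in\zeta_\xi\text{ for all }w\in W\}$, and unions at limits. Its length is the least $\xi$ with $\zeta_\xi=\zeta_{\xi+1}$.

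\subsection*{AI Statement.} This article, including its proofs, was written by an AI system. It has not been refereed.

\section{The Main Construction}

Suppose a group has an elementary abelian quotient $B$ and an elementary abelian central subgroup $Z$ inside its commutator subgroup. Then $\Hom(B,Z)$ embeds in its automorphism group. This is our source of growth, and three things are needed to exploit it. The center has to survive limit stages. The new subgroup $\Hom(B,Z)$ has to be rigid, so that it can be turned into the next $B$. Finally, a large cardinality has to be converted into a long tower. For the last step we use a long upper central series, as in \cite{HK}, where the idea is traced to Hartley \cite{Hartley}.

Fix infinite cardinals $\mu\leq\kappa$ such that $\mu=\aleph_0$ or $\mu^{\aleph_0}\leq\kappa$. \emph{Small} means of cardinality at most $\kappa$.

\subsection{Prescribing outer automorphisms}

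We first build a centerless tower that releases prescribed automorphisms at prescribed times. This is Thomas' normalizer tower technique \cite{Thomas,JST}, with $\mathrm{PGL}_3$ in place of $\mathrm{PGL}_2$.

\begin{fact}\label{F:fields}
\begin{enumerate}
\item Every group of cardinality $\kappa$ is the automorphism group of a field of cardinality $\kappa$ \textup{(\cite{FK}; see \cite[Chapter 4]{ThomasBook})}.
\item For every field $K$, $\aut(\mathrm{PSL}_3(K))=\mathrm{PGL}_3(K)\rtimes(\aut(K)\times\langle\iota\rangle)$, where $\iota$ is the inverse transpose \textup{\cite[Chapter IV]{Dieudonne}}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:control}
Let $|Q|=\kappa$, and let $(Q_\gamma)$ be a continuous increasing chain of normal subgroups with $Q_\delta=Q$ for some $\delta<\kappa^+$. Suppose $Q_0$ contains a direct factor of $Q$ of order $2$. Then there is a centerless group $\Gamma$ of cardinality $\kappa$ whose automorphism tower admits compatible epimorphisms $\Gamma_\gamma\to Q_\gamma$. Each kernel has no subgroup of index $2$, and contains a nonabelian simple normal subgroup of $\Gamma_\gamma$ with trivial centralizer.
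\end{lemma}
\begin{proof}
Write $Q=Q'\times\langle\iota\rangle$ with $\iota\in Q_0$ of order $2$, and put $Q'_\gamma=Q_\gamma\cap Q'$. Take an $\FF_3$-space with basis $(v_\beta)_{\beta<\delta}$, and let $\Pi_\gamma$ be the semidirect product of $\langle v_\beta:\beta<\gamma\rangle$ with the finitary upper unitriangular group of the whole space. These are $3$-groups, and the normalizer of $\Pi_\beta$ in $\Pi_\gamma$ is $\Pi_{\beta+1}$ for $\beta<\gamma\leq\delta$. Put
\[\Xi=\bigoplus_{\gamma\leq\delta}\ \bigoplus_{Q'/Q'_\gamma}\Pi_\gamma,\qquad \Omega=\Xi\rtimes Q',\]
where $Q'$ permutes the cosets. Let $\Xi_\beta$ consist of the elements whose coordinate at the trivial coset of $Q'_\gamma$ lies in $\Pi_\beta$ for all $\gamma>\beta$, and let $\Omega_\beta=\Xi_\beta\rtimes Q'_\beta$.

Since $Q'_\beta$ acts trivially on $Q'/Q'_\gamma$ for $\gamma\geq\beta$, the group $\Omega_{\beta+1}$ normalizes $\Omega_\beta$. Conversely, let $\beta<\delta$ and suppose that $xq$ normalizes $\Omega_\beta$, where $x\in\Xi$ and $q\in Q'$. It then normalizes $\Xi_\beta$. So $q$ fixes the trivial coset of $Q'_{\beta+1}$, which gives $q\in Q'_{\beta+1}$ and then $x\in\Xi_{\beta+1}$. Thus $(\Omega_\beta)$ is the normalizer tower of $\Omega_0$ in $\Omega$.

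Choose a field $K$ of cardinality $\kappa$ with $\aut(K)=\Omega$, and put $\Gamma_\gamma=\mathrm{PGL}_3(K)\rtimes(\Omega_\gamma\times\langle\iota\rangle)$. The subgroup $\mathrm{PSL}_3(K)$ is characteristic with trivial centralizer, so $\aut(\Gamma_\gamma)$ is the normalizer of $\Gamma_\gamma$ in $\aut(\mathrm{PSL}_3(K))$, namely $\Gamma_{\gamma+1}$. The kernel $\mathrm{PGL}_3(K)\rtimes\Xi_\gamma$ of $\Gamma_\gamma\to Q_\gamma$ is an extension of $\mathrm{PSL}_3(K)$ by a $3$-group.
\end{proof}

Let $Q_{\gamma+1}$ act on a group $X$. We write $X^+$ for the group of automorphisms of $X\rtimes Q_\gamma$ that preserve $X$ and induce the identity on $Q_\gamma$ (compare \cite{FS}). The group $Q_{\gamma+1}$ acts on $X^+$, and conjugation gives an equivariant map $X\to X^+$.

\begin{lemma}\label{L:relative}
In the setting of Lemma \ref{L:control}, let $(X_\gamma)$ be a continuous direct system of groups such that $Q_{\gamma+1}$ acts on $X_\gamma$ and the maps out of $X_\gamma$ are $Q_{\gamma+1}$-equivariant. Suppose that $X_\gamma\to X_{\gamma+1}$ is $Q_{\gamma+1}$-equivariantly the map $X_\gamma\to X_\gamma^+$. Suppose also that each $X_\gamma$ has center of exponent dividing $4$ and has no nonabelian simple normal subgroup. Then $(X_\gamma\rtimes\Gamma_\gamma)$ is the automorphism tower of $X_0\rtimes\Gamma$.
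\end{lemma}
\begin{proof}
The group $X_\gamma\rtimes\Gamma_\gamma$ has exactly one nonabelian simple normal subgroup, and $X_\gamma$ is its centralizer. So its automorphism group maps to $\aut(\Gamma_\gamma)=\Gamma_{\gamma+1}$, and the action of $\Gamma_{\gamma+1}$ on $X_\gamma$ splits this map. Let $\varphi$ lie in the kernel. On $\ker(\Gamma_\gamma\to Q_\gamma)$, the map $g\mapsto\varphi(g)g^{-1}$ is a homomorphism into the center of $X_\gamma$, and so is trivial. Hence $\varphi$ corresponds to an element of $X_\gamma^+$. Every element of $X_\gamma^+$ arises, since $X_\gamma\rtimes\Gamma_\gamma$ is the fiber product of $X_\gamma\rtimes Q_\gamma$ and $\Gamma_\gamma$ over $Q_\gamma$.
\end{proof}

\subsection{Attainable modules}

Let $S=k^{(\kappa)}$. Let $\Lambda\subseteq\End(S)$ be the small algebra generated by the matrix units and by the operator that sends a vector to the sum of its coordinates times the first basis vector. For a module $B$ over a small algebra $R$, put
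\[B^\vee=\Hom(B,S),\qquad R^\vee=R^{\mathrm{op}}\otimes\Lambda,\]
so that $B^\vee$ is an $R^\vee$-module. The next lemma is a form of the {\L}o\'s--Eda theorem on slender modules \cite[Chapter III]{EM}. All modules to which we apply it have cardinality less than $\beth_{\kappa^+}(\kappa)$.

\begin{lemma}\label{L:slender}
For modules of cardinality less than $\beth_{\kappa^+}(\kappa)$, evaluation identifies $B$ with $\Hom_\Lambda(B^\vee,S)$. Consequently $\Hom_{R^\vee}(B_1^\vee,B_2^\vee)=\Hom_R(B_2,B_1)$.
\end{lemma}
\begin{proof}
Choose a basis $I$ of $B$. Elements of $B^\vee$ are then point-finite families $(I_i)_{i<\kappa}$ of subsets of $I$. A map $B^\vee\to S$ commuting with the matrix units has the form $(I_i)\mapsto(m(I_i))$ for a finitely additive $m:\mathcal P(I)\to k$. So in a disjoint family of at most $\kappa$ sets only finitely many have measure $1$. If the map also commutes with summation, then $m$ is additive on such families.

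Call a set null if all its subsets have measure $0$. The null sets form a $\kappa^+$-complete ideal, and there is no infinite disjoint family of non-null sets. Hence the ideal is dual to the intersection of finitely many $\kappa^+$-complete ultrafilters. These are principal, since there is no measurable cardinal in the interval $(\kappa,|I|]$. Thus $m$ is a finite sum of point masses, that is, evaluation at an element of $B$.

The last assertion follows from $\Hom_\Lambda(B_1^\vee,B_2^\vee)=\Hom(B_2,\Hom_\Lambda(B_1^\vee,S))$.
\end{proof}

\begin{definition}\label{D:attainable}
All algebras here are small. A \emph{reading} of an $R$-module $B$ is an $R'$-module of the form $\Hom_{R^\vee}(C,B^\vee)$, where $C$ is a small $R^\vee$-$R'$-bimodule. The \emph{attainable} modules form the least class containing:
\begin{enumerate}
\item[(a)] all small modules;
\item[(b)] all products of at most $\mu$ readings of rigid attainable modules (the readings being modules over a common algebra);
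\item[(c)] the $R'$-module $\Hom_{R^\vee}(C,B^\vee)$, whenever $B$ is a rigid attainable $R$-module and the $R^\vee$-$R'$-bimodule $C$ is a reading of a rigid attainable module.
\end{enumerate}
\end{definition}

By induction, every attainable module has cardinality less than $\beth_{\kappa^+}(\kappa)$. The following proposition reduces the theorem to linear algebra.

\begin{proposition}\label{P:realize}
Let $B$ be an attainable $R$-module, and let $\lambda$ be the length of the upper central series of $B^\vee$ under $\aut_R(B)$. Then there is a group $G$ of cardinality $\kappa$ with $\tau(G)\geq\lambda$, such that $G_\gamma$ is centerless for some $\gamma<\mu^+$.
\end{proposition}

Its proof occupies the next two subsections.

\subsection{The group}

We begin by replacing algebras with perfect groups. Let $\St$ be the $4$-dimensional deleted permutation module of $A_5$ over $k$; it is absolutely irreducible and projective. With $E_3(R)$ the group generated by the elementary $3\times3$ matrices, put
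\[T(R)=A_5\times E_3(R),\qquad \widehat B=\St\otimes B^3 .\]
The group $T(R)$ is perfect, and its group algebra maps onto $\mathrm{Mat}_{12}(R)$. So $B\mapsto\widehat B$ is a Morita equivalence onto its image. Put $A=\widehat S$.

\subsubsection*{The schedule}
Unfold a derivation of $B$ by rules (a)--(c) into a well-founded tree with at most $\mu$ nodes, using a separate node for each use of a module. The root carries $B$, and every other node carries a rigid module. A node obtained by (a) is a \emph{leaf}. The \emph{children} of a node obtained by (b) are the nodes being read. A node obtained by (c) has a single child, carrying the module called $B$ in that rule. We call this child \emph{paired}, and we call the node of which $C$ is a reading its \emph{feeder}.

Well-order the nodes that are not feeders, so that each comes after all those used in deriving it or its feeder, and the root comes last. Place the $i$th node at time $\omega i+2$, and its feeder, if any, at time $\omega i+1$. We identify nodes with their times. The root is then an ordinal $\theta<\mu^+$.

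For each $\nu\leq\theta$ let $\Sigma_\nu$ be a copy of $T(\Lambda)$. If $\nu$ carries the $R'$-module $B'$, put $T_\nu=T(R')$ and $B_\nu=\widehat{B'}$. If $\nu$ is not a node, put $T_\nu=1$ and $B_\nu=0$. Let $M_\nu=\Hom(B_\nu,A)$, a module for $T_\nu\Sigma_\nu=T_\nu\times\Sigma_\nu$. By Morita equivalence, the derivation provides small $T_\nu\Sigma_\nu$-modules $C_\nu$ and \emph{outputs}
\[F_\nu=\Hom_{T_\nu\Sigma_\nu}(C_\nu,M_\nu)\quad(\nu\text{ unpaired}),\qquad F_\nu=\Hom_{T_\nu\Sigma_\nu}(F_{\nu-1},M_\nu)\quad(\nu\text{ paired}),\]
with the following properties.
\begin{itemize}
\item If $\nu$ is an unpaired child of $\nu'$, then $T_{\nu'}$ acts on $C_\nu$. If $\nu$ is a paired child of $\nu'$, then $C_\nu=0$ and $T_\nu\Sigma_\nu\times T_{\nu'}$ acts on $C_{\nu-1}$. All the actions on a given $C_\nu$ commute, and they induce actions on the outputs.
\item If a node $\nu'$ is not a leaf, then the $T_{\nu'}$-module $B_{\nu'}$ is the product of the outputs of its children.
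\item The module $C_\nu$, and $F_{\nu-1}$ if $\nu$ is paired, is a sum of copies of $\St$ for each of the two factors $A_5$ of $T_\nu\Sigma_\nu$.
\end{itemize}
If $\nu$ is not a node, put $C_\nu=0$. For the root, let $C_\theta$ be the sum of two copies of $\mathrm{Mat}_{12}(R)^{\mathrm{op}}\otimes\mathrm{Mat}_{12}(\Lambda)$, and let $u_*$ be the involution exchanging them. Thus $F_\theta=M_\theta\oplus M_\theta$.

\subsubsection*{The supply of central elements}
For $\gamma\leq\theta$ let $V_\gamma=U_\gamma\oplus ka_\gamma$ with $\dim U_\gamma=3$, and let $D_\gamma=\mathrm{SL}(U_\gamma)$. Put $V_\gamma=0$ for $\gamma>\theta$ and $V=\bigoplus V_\gamma$. Fix bases of the $U_\gamma$, and say that the basis vectors of $V_\gamma$ have level $\gamma$. An \emph{arrow} is an endomorphism $x$ of $V$ with finitely many nonzero entries in each row, such that $xV_\gamma\subseteq\bigoplus_{\beta<\gamma}U_\beta$ for all $\gamma$. The \emph{truncation} of $1+x$ at $\gamma$ is obtained by replacing the rows of $x$ of level less than $\gamma$ by zero. Truncation is multiplicative. We call $1+x$ \emph{finitary} if $x$ has only finitely many nonzero entries.

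\begin{lemma}\label{L:arrows}
There is a small group $\cU$ of automorphisms $1+x$, with $x$ an arrow, which contains the finitary ones, is closed under truncation, and has the following property. Let $\cU_{>\gamma}$ be its truncation at $\gamma+1$. If $\xi\in\prod_{\beta>\gamma}V_\beta\otimes A$ and $(u-1)\xi$ has finite support for all $u\in\cU_{>\gamma}$, then $\xi$ has finite support.
\end{lemma}
\begin{proof}
Let $I\subseteq\theta+1$ be countable. Divide its nonzero members into three classes: limits, even successors and odd successors. On the last two put $f(\beta+1)=\beta$. Enumerate the first as $(\delta_n)$, and choose distinct successor ordinals $f(\delta_n)<\delta_n$ exceeding every $\delta_m<\delta_n$ with $m<n$. On each class, $f$ is injective and takes values outside the class. If $\beta_0<\beta_1<\cdots$ lie in one class, then $f(\beta_j)\geq\beta_0$ for almost all $j$.

For each class and each $1\leq i\leq4$, let $x$ send the $i$th basis vector of $V_\beta$ to the first basis vector of $U_{f(\beta)}$, for $\beta$ in the class, and kill the other basis vectors. This is an arrow with $x^2=0$. Let $\cU$ be generated by the finitary elements and the truncations of these $1+x$. Here we use only $I=\theta+1$ if $\mu=\aleph_0$, and all countable $I$ otherwise, so $\cU$ is small.

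If $\xi$ has infinite support, then for some $I$, some class and some $i$, its $i$th coordinate is nonzero at infinitely many levels in the class. The corresponding $1+x$, truncated at $\gamma+1$, is an element $u$ for which $(u-1)\xi$ has infinite support.
\end{proof}

We have $\cU=\cU_{<\gamma}\rtimes(H_\gamma\rtimes\cU_{>\gamma})$, where $\cU_{<\gamma}$ is the kernel of truncation at $\gamma$ and $H_\gamma$ is the abelian group of those $1+x$ whose nonzero rows have level $\gamma$. Elements of $H_\gamma$ are finitary. The commutator of an element of $\cU$ with an element of $H_\gamma D_\gamma$ is finitary, so $D_\gamma$ normalizes $\cU$. Put
\[N_\gamma=\Bigl(V\big/\bigoplus_{\beta<\gamma}V_\beta\Bigr)\otimes A,\qquad Z_\gamma=V_\gamma\otimes A\subseteq N_\gamma .\]
The group $\cU\rtimes\bigoplus D_\nu$ acts on $N_\gamma$, and $Z_\gamma$ is the fixed space of $H_\gamma$, and of $\cU$. Let $\Sigma_\gamma$ act naturally on $a_\gamma\otimes A$ and trivially on the other summands. On $N_\gamma$ this commutes with $\cU\rtimes\bigoplus D_\nu$, because $a_\gamma\otimes A$ is a trivial direct summand of $N_\gamma$ for that group.

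We next rule out unwanted automorphisms of $N_\gamma$. Let $D_*$ be the nonabelian group of order $21$, acting on $U_*=\FF_8$. This module is absolutely irreducible and is not self-dual. Put
\[V'=k\bigl[\cU\rtimes\textstyle\bigoplus D_\nu\bigr]\otimes N_0,\qquad L=\Hom(U_*,V'),\qquad P_*=L\rtimes D_* .\]
Here $\cU\rtimes\bigoplus D_\nu$ acts on the first factor of $V'$ and $\bigoplus\Sigma_\nu$ acts on the second. The surjection $\pi_\gamma:V'\to N_\gamma$, $g\otimes v\mapsto gv$, is equivariant for the former group and for $\Sigma_\nu$ with $\nu\leq\gamma$. Let $\cN_\gamma=U_*\oplus N_\gamma$, with $\ell\in L$ acting by $(u,n)\mapsto(u,n+\pi_\gamma\ell u)$. Then
\begin{equation}\label{E:anchor}
\cN_\gamma^{P_*}=N_\gamma,\qquad[\cN_\gamma,P_*]=\cN_\gamma,\qquad\aut_{P_*}(\cN_\gamma)=1,\qquad H^1(P_*,\cN_\gamma)=0 .
\end{equation}
The first three assertions are immediate. For the last, $|D_*|$ is odd, so it suffices that $\Hom_{D_*}(L,N_\gamma)=\Hom_{D_*}(L,U_*)=0$. This holds because $L$ is a sum of copies of the dual of $U_*$.

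\subsubsection*{The chain $(Q_\gamma)$}
Let $I_*$ be a countably infinite elementary abelian $2$-group, and put
\[Q=I_*\times\Bigl(\bigl(P_*\times\bigoplus_{\nu\text{ a leaf}}B_\nu\times\bigoplus_{\nu}C_\nu\bigr)\rtimes\bigl((\cU\rtimes\bigoplus_\nu D_\nu)\times\bigoplus_\nu T_\nu\Sigma_\nu\times\langle u_*\rangle\bigr)\Bigr),\]
with the actions described above and all others trivial. Then $|Q|=\kappa$. For $\nu\leq\theta$ define the perfect group
\[P_\nu=(H_\nu\times C_\nu)\rtimes(D_\nu\times T_\nu\Sigma_\nu).\]
Let $O_\nu$ be generated by $I_*$, $P_*$, the $B_{\nu'}$ of all the leaves, $\cU_{<\nu}$, and the $P_{\nu'}$ with $\nu'<\nu$. Put $Q_\nu=O_\nu\rtimes(H_\nu\rtimes\cU_{>\nu})$ for $\nu\leq\theta$, and $Q_\gamma=Q$ for $\gamma>\theta$. The subgroups $O_\nu$, $O_\nu P_\nu$ and $Q_\nu$ are normal in $Q$, and $(Q_\gamma)$ is a chain as in Lemma \ref{L:control}. Each $\cN_\gamma$ is a $Q_{\gamma+1}$-module, on which the factors not mentioned above act trivially. Our group is
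\[G=\cN_0\rtimes\Gamma,\]
with $\Gamma$ given by Lemma \ref{L:control}. It has cardinality $\kappa$.

\subsection{Computing the tower}

\subsubsection*{The blocks}
We describe the subgroup that will appear at stage $\nu+1$, for $\nu\leq\theta$. Consider the $D_\nu\times T_\nu\Sigma_\nu$-module
\begin{equation}\label{E:emit}
\Hom\bigl(B_\nu\oplus\Hom(V_{\nu+1},U_\nu)\oplus I_\nu,\ Z_\nu\bigr),
\end{equation}
where $I_\nu$ is an infinite trivial module, to be specified in Claim \ref{C:derivations}. It has the summand $\End(U_\nu)\otimes Z_{\nu+1}$, and $\End(U_\nu)$ is the direct sum of the scalars and the irreducible module of traceless matrices. Removing $1\otimes Z_{\nu+1}$ leaves a complement
\[J_\nu=M_\nu\oplus J'_\nu,\qquad\text{where }M_\nu=\Hom(B_\nu,a_\nu\otimes A)\]
and $J'_\nu$ is the sum of the remaining summands. Let $Q$ act on $J_\nu$ through its projection to $D_\nu\times T_\nu\Sigma_\nu$. We record the following.
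\begin{enumerate}
\item[(J1)] $J_\nu^{P_\nu}=0$ and $[J_\nu,P_\nu]=J_\nu$.
\item[(J2)] $J_\nu'$ is the direct sum of a module centralized by $T_\nu$ and a module centralized by $\Sigma_\nu$.
\item[(J3)] $\Hom_{T_\nu}(B_\nu,J_\nu)=0$. Indeed, under an element of order $7$ of $\mathrm{SL}_3(k)\leq T_\nu$, the module $B_\nu$ is a sum of copies of $k^3$, whereas $J_\nu$ involves only the dual of $k^3$ and the trivial module.
\item[(J4)] $J'_\nu$ has a $P_\nu$-automorphism $\rho_\nu$ with $1+\rho_\nu+\rho_\nu^2=0$. Indeed, $A$, $V_{\nu+1}$ and $I_\nu$ have even or infinite dimension, and so admit $\FF_4$-structures. Use the one on $A$ for maps into $U_\nu\otimes A$, and the other two for maps into $a_\nu\otimes A$.
\end{enumerate}
Put
\[\cS_\nu=Z^1(P_\nu,J'_\nu),\qquad\tilde J_\nu=M_\nu\oplus F_\nu\oplus\cS_\nu,\qquad W_\nu=\aut_{P_\nu}(J_\nu),\]
\[\cA_\nu=\tilde J_\nu\rtimes W_\nu,\qquad\cB_\nu=(M_\nu\oplus F_\nu)\rtimes W_\nu .\]
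We regard $J_\nu$ as the group of principal derivations in $Z^1(P_\nu,J_\nu)$. By (J2), $W_\nu$ preserves $M_\nu$ and $J'_\nu$. By Lemma \ref{L:slender}, its image in $\aut(M_\nu)$ is $\aut_{T_\nu}(B_\nu)$, which is trivial unless $\nu=\theta$.

Since $\St$ is projective, a derivation $P_\nu\to M_\nu$ can be changed by a unique principal derivation so that it vanishes on $A_5\leq\Sigma_\nu$. It then vanishes on the centralizer of this subgroup as well. Hence
\[Z^1(P_\nu,M_\nu)=M_\nu\oplus\Hom_{T_\nu\Sigma_\nu}(C_\nu,M_\nu).\]
So $Z^1(P_\nu,J_\nu)$ is $\tilde J_\nu$ if $\nu$ is unpaired, and is $M_\nu\oplus\cS_\nu$ if $\nu$ is paired. In either case $Z^1(P_\nu,J_\nu)\rtimes W_\nu$ is the group of automorphisms of $J_\nu\rtimes P_\nu$ inducing the identity on $P_\nu$.

The group $Q$ acts on $J_\nu\rtimes P_\nu$ through $Q/O_\nu$, and it acts on the outputs, so it acts on $\cA_\nu$. If $\nu$ is paired, let $\cA_{\nu-1}$ act on $\cA_\nu$ through its quotient $F_{\nu-1}$, as follows: $e\in F_{\nu-1}$ sends $f\in F_\nu$ to $f+f(e)$, and fixes $M_\nu$, $\cS_\nu$ and $W_\nu$. Let $\cA_{<\gamma}$ be the unrestricted product of the $\cA_\nu$ with $\nu<\gamma$ and $\nu\leq\theta$. The product is direct, except that each paired block forms the semidirect product $\cA_\nu\rtimes\cA_{\nu-1}$ with its feeder. With the analogous notation, $\cA_{<\gamma}=\cS_{<\gamma}\rtimes\cB_{<\gamma}$. The definitions give:
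\begin{enumerate}
\item[(B1)] $O_\nu$ centralizes $\cA_{\nu'}$ for $\nu'\geq\nu$, and $[\cA_\nu,P_\nu]=J_\nu$.
\item[(B2)] $Q$ centralizes $W_\nu$, and $Q_\nu$ centralizes $\cB_\nu$. Also $[\cB_\nu,Q_{\nu+1}]\leq M_\nu$ if $\nu<\theta$. For $\nu'>\nu$, the group $P_{\nu'}$ acts on $\cB_\nu$ only through the action on $F_\nu$ given in the schedule.
\item[(B3)] The centralizer of $J_\nu$ in $\cA_\nu$ is $\tilde J_\nu$. No nonzero element of $\tilde J_\nu$ is fixed by $P_\nu$ if $\nu$ is unpaired, or by both $P_\nu$ and $F_{\nu-1}$ if $\nu$ is paired.
\end{enumerate}

\subsubsection*{The induction}
Define $Q$-invariant subgroups $Y_\gamma\leq\cA_{<\gamma}$ by $Y_0=1$, unions at limits, and
\[Y_{\gamma+1}=Y'_\gamma\times J_\gamma .\]
Here $Y'_\gamma$ is the normalizer of $Y_\gamma\rtimes Q_\gamma$ in $\cA_{<\gamma}$, and $J_\gamma=0$ for $\gamma>\theta$. Put $X_\gamma=\cN_\gamma\times Y_\gamma$. We prove by induction that
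\begin{equation}\label{E:induction}
X_\gamma^+=X_{\gamma+1},\qquad\text{and}\qquad\cB_{<\gamma}\leq Y'_\gamma\ \text{ if }\gamma\leq\theta .
\end{equation}

Fix $\gamma$, assume this for smaller ordinals, and write $Y=Y_\gamma$ and $\bar G=Y\rtimes Q_\gamma$. For $\nu<\gamma$ with $\nu\leq\theta$ we have $J_\nu\leq Y$, and $F_{\nu-1}\leq Y$ if $\nu$ is paired. If $\gamma=\nu+1$, then $Y$ projects trivially to $W_\nu$. Otherwise $W_\nu\leq Y$; for $\nu=\theta$ this holds because $W_\theta$ centralizes $Q$ and normalizes $Y_{\theta+1}$. For $\nu\leq\min(\gamma,\theta)$ put
\[K_\nu=(Y\cap\cA_{<\nu})\rtimes O_\nu .\]

\begin{claim}\label{C:top}
\begin{enumerate}
\item $Y\cap\cS_{<\nu}\leq K_\nu^2$.
\item As a $P_\nu$-module, $K_\nu/K_\nu^2$ is the direct sum of $B_\nu$, an infinite trivial module, and, if $\nu$ is paired and $\nu<\gamma$, a copy of $F_{\nu-1}$.
\end{enumerate}
\end{claim}
\begin{proof}
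(1) Let $y\in Y\cap\cS_{<\nu}$. If $\nu<\gamma$, then $\rho=(\rho_{\nu'})_{\nu'<\nu}$ lies in $\cB_{<\nu}\leq Y$. By (J4), $y$ is the product of its conjugates by $\rho$ and $\rho^2$, so $y\in K_\nu^2$. If $\nu=\gamma$, then $y\in Y'_\beta\times J_\beta$ for some $\beta<\gamma$. Treat the first factor in the same way, using $\cB_{<\beta}\leq Y$, and use (J1) for the second.

(2) There is a $P_\nu$-equivariant homomorphism $K_\nu\to B_\nu$. If $\nu$ is a leaf, it is the projection of $O_\nu$ to $B_\nu$. Otherwise it kills $O_\nu$ and records the components in the outputs of the children of $\nu$. It is onto: if $\nu=\omega i+n$ is a node, its children and their feeders lie below $\omega i$, and $\cB_{<\omega i}\leq Y$. If $\nu$ is paired and $\nu<\gamma$, we also record the component in $F_{\nu-1}$. The target is a sum of copies of $\St$ for $A_5\leq T_\nu$, and $I_*$ is a direct factor of $K_\nu$. So it suffices to show that $P_\nu$ centralizes the kernel modulo $K_\nu^2$.

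Let $p\in P_\nu$, and let $y\in Y\cap\cA_{<\nu}$ lie in the kernel. By (B2), $[p,y]$ lies in $\cS_{<\nu}$, or in $\cS_{<\nu}\times F_{\nu'-1}$ if $\nu$ has a paired child $\nu'$. In the latter case $F_{\nu'-1}=[F_{\nu'-1},T_{\nu'}]\leq K_\nu^2$. Thus $[p,y]\in K_\nu^2$ by (1).

As for $O_\nu$, the subgroups $P_*$ and $P_{\nu'}$ with $\nu'<\nu$ lie in $K_\nu^2$. The element $p$ centralizes $I_*$ and the $B_{\nu'}$ of the leaves $\nu'\neq\nu$. For $u\in\cU_{<\nu}$, the commutator $[p,u]$ is a finitary element of $\cU_{<\nu}$, and so is a product of elements of the groups $H_{\nu'}\leq P_{\nu'}$ with $\nu'<\nu$.
\end{proof}

\begin{claim}\label{C:ambient}
Conjugation identifies $Y'_\gamma$ with $Y^+$.
\end{claim}
\begin{proof}
By (B3), $\bar G$ has trivial centralizer in $\cA_{<\gamma}$. It remains to show that each $\varphi\in Y^+$ is induced by an element of $\cA_{<\gamma}$. Write $\varphi(g)=x_gg$ with $x_g\in Y$. Let $Y_{\geq\nu}$ be the normal subgroup of elements of $Y$ whose components below $\nu$ are trivial.

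\emph{Step 1: $\varphi$ preserves every $Y_{\geq\nu}$ and every $J_\nu$.} Limit steps are clear, so suppose that $\varphi$ preserves $Y_{\geq\nu}$. By (B1), $[Y_{\geq\nu},P_\nu]=J_\nu$. Hence $[Y_{\geq\nu},\varphi(P_\nu)]=\varphi(J_\nu)$ is abelian.

Let $\nu'\geq\nu$, and let $P$ be the image of $\varphi(P_\nu)$ under the projection $\bar G\to W_{\nu'}$. If $P\neq1$, then $W_{\nu'}\leq Y_{\geq\nu}$. The perfect group $P$ then lies in $[W_{\nu'},P]$, which lies in the image of $\varphi(J_\nu)$. This is impossible, so $P=1$.

Thus for $p\in P_\nu$ the $\nu'$-component of $x_p$ lies in $\tilde J_{\nu'}$. Modulo $J_{\nu'}$ it is a homomorphism from a perfect group to an abelian group, so it lies in $J_{\nu'}$. If $\nu'>\nu$, the component is now itself such a homomorphism, and so is trivial. Therefore
\begin{equation}\label{E:P}
\varphi(p)\in J_\nu\cA_{<\nu}\,p\qquad(p\in P_\nu).
\end{equation}
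It follows that $\varphi(P_\nu)$ centralizes $Y_{\geq\nu}/J_\nu$, so $\varphi(J_\nu)\leq J_\nu$. The same argument for $\varphi^{-1}$ gives equality.

A normal subgroup of $\bar G$ that lies in $Y_{\geq\nu}$ and meets $J_\nu$ trivially must centralize $J_\nu P_\nu$, and also $F_{\nu-1}$ if $\nu$ is paired. By (B3), $Y_{\geq\nu+1}$ is the largest such subgroup. Hence it too is preserved.

\emph{Step 2.} By \eqref{E:P}, $\varphi$ acts on $J_\nu$ as an element of $W_\nu$, and the $\nu$-component of $x_p$ defines a derivation $P_\nu\to J_\nu$. Together these give an element $b_\nu\in Z^1(P_\nu,J_\nu)\rtimes W_\nu$. Let $b=(b_\nu)\in\cA_{<\gamma}$, and write
\[b^{-1}\varphi(g)b=y_gg,\qquad y_g\in\cA_{<\gamma}.\]
This homomorphism is the identity on each normal subgroup $J_\nu$, so $y_g$ centralizes $J_\nu$. Hence the $\nu$-component $c_\nu(g)$ of $y_g$ lies in $\tilde J_\nu$. By the choice of $b$, the map $c_\nu$ vanishes on $J_\nu P_\nu$. Note that $J_\nu P_\nu K_\nu$ is normal in $\bar G$, by (B1).

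Suppose that $\nu$ is unpaired. Then $c_\nu:\bar G\to\tilde J_\nu$ is a derivation. Its restriction to $K_\nu$ is a $P_\nu$-equivariant homomorphism, to which we apply Claim \ref{C:top}. It kills the trivial summand by (B3). It sends $B_\nu=[B_\nu,T_\nu]$ into $J_\nu$, and so kills it by (J3). Thus $c_\nu$ vanishes on $J_\nu P_\nu K_\nu$. Its values are therefore fixed by $P_\nu$, and $c_\nu=0$.

Now let $\nu$ be paired. We have just seen that $c_{\nu-1}=0$, so $c_\nu$ is again a derivation. Let $K'$ be the kernel of $K_\nu\to F_{\nu-1}$; it acts trivially on $\tilde J_\nu$. For $e\in F_{\nu-1}$ and $g\in K'$ we have $[e,g]\in M_{\nu-1}\leq[K',K']$. Hence
\[c_\nu(g)=c_\nu(ege^{-1})=e\cdot c_\nu(g),\]
so $c_\nu(g)$ has zero component in $F_\nu$. On $F_{\nu-1}$, the $F_\nu$-component of $c_\nu$ is a $P_\nu$-invariant homomorphism, and so is also zero.

Consequently $c_\nu$ maps $K_\nu$ into $Z^1(P_\nu,J_\nu)$, on which $K_\nu$ acts trivially. As before, $c_\nu$ kills $B_\nu$ and the trivial summand of $K_\nu/K_\nu^2$. By (J2), it maps $F_{\nu-1}$ into $M_\nu$, and this map is an element $f_\nu\in F_\nu$. Conjugate further by the product of all the $f_\nu$. This leaves the unpaired components unchanged, and subtracts from $c_\nu$ the principal derivation of $f_\nu$. Afterwards $c_\nu$ vanishes on $J_\nu P_\nu K_\nu$, so $c_\nu=0$ by (B3).
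\end{proof}

\begin{claim}\label{C:normalizer}
If $\gamma\leq\theta$, then $\cB_{<\gamma}\leq Y'_\gamma$, and $Y'_\gamma$ acts trivially on $\bar G/\bar G^2$.
\end{claim}
\begin{proof}
We first show that $[\cB_{<\gamma},\bar G]\leq Y\cap\bar G^2$. If $\gamma=\beta+1$, then $\cB_{<\beta}\leq Y$, and $[\cB_\beta,\bar G]\leq J_\beta=[J_\beta,P_\beta]$ by (B2). If $\gamma$ is a limit, each $g\in\bar G$ lies in $Y_\beta Q_\beta$ for some $\beta<\gamma$, and commutes with $\prod_{\beta<\nu<\gamma}\cB_\nu$. So an element of $\cB_{<\gamma}$ acts on $g$ as some element of $\cB_{<\beta+1}\leq Y$ does.

It follows that $Y'_\gamma=(Y'_\gamma\cap\cS_{<\gamma})\cB_{<\gamma}$. Commutators of the first factor with $\bar G$ lie in $Y\cap\cS_{<\gamma}$, which is contained in $\bar G^2$ by Claim \ref{C:top}(1).
\end{proof}

\begin{claim}\label{C:derivations}
$Z^1(\bar G,\cN_\gamma)=\cN_{\gamma+1}\oplus J_\gamma$ as $Q_{\gamma+1}$-modules. The first summand consists of the principal derivations, and the second consists of homomorphisms $\bar G\to Z_\gamma$.
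\end{claim}
\begin{proof}
Let $c$ be a derivation. By \eqref{E:anchor}, after subtracting a principal derivation we may assume that $c$ vanishes on $P_*$, and so takes values in $N_\gamma$. If $\gamma>\theta$ then $N_\gamma=0$ and we are done. So let $\gamma\leq\theta$, and write $\bar G=K_\gamma\rtimes(H_\gamma\rtimes\cU_{>\gamma})$. We arrange that $c$ takes values in $Z_\gamma$.

On $K_\gamma$, the map $c$ is an equivariant homomorphism, and $H_\gamma$ centralizes $K_\gamma/K_\gamma^2$. So $c(K_\gamma)$ is fixed by $H_\gamma$, and lies in $Z_\gamma$.

The group $H_\gamma$ is generated by the elements $h_{e,\phi}=1+e\otimes\phi$, where $e\in U_\gamma$ and $\phi$ is a finitely supported functional on $\bigoplus_{\beta>\gamma}V_\beta$. We also write $\phi$ for the induced map $N_\gamma\to A$. Since $H_\gamma$ is abelian,
\[e\otimes\phi(c(h_{e',\phi'}))=e'\otimes\phi'(c(h_{e,\phi})).\]
Taking $e'$ independent of $e$ and letting $\phi'$ vary, we find $c(H_\gamma)\subseteq Z_\gamma$. In particular $c$ is a homomorphism on $H_\gamma$.

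Fix a basis vector $e$ of $U_\gamma$. There is $\xi\in\prod_{\beta>\gamma}V_\beta\otimes A$ such that $\phi(\xi)$ is the $e$-coordinate of $c(h_{e,\phi})$ for all $\phi$. For $u\in\cU_{>\gamma}$ we have $h_{e,\phi}=uh_{e,\phi u}u^{-1}$, and the derivation identity gives
\[c(h_{e,\phi})=c(h_{e,\phi u})+e\otimes\phi(c(u)).\]
Hence $c(u)\equiv(u-1)\xi$ modulo $Z_\gamma$. By Lemma \ref{L:arrows}, $\xi\in N_\gamma$. After subtracting its principal derivation, $c$ takes all its values in $Z_\gamma$.

Thus $Z^1(\bar G,\cN_\gamma)$ is the sum of $\cN_\gamma/Z_\gamma=\cN_{\gamma+1}$ and $\Hom(\bar G/\bar G^2,Z_\gamma)$, and these intersect in $Z_{\gamma+1}$. The coinvariants of $\cU_{>\gamma}$ on $H_\gamma$ are $\Hom(V_{\gamma+1},U_\gamma)$, and $D_\gamma\times T_\gamma\Sigma_\gamma$ centralizes $\cU_{>\gamma}$. Also $\cU$ acts trivially on the quotient $B_\gamma$ of $K_\gamma$. So Claim \ref{C:top} gives
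\[\bar G/\bar G^2=B_\gamma\oplus\Hom(V_{\gamma+1},U_\gamma)\oplus I_\gamma\]
for an infinite trivial module $I_\gamma$. We use this $I_\gamma$ in \eqref{E:emit}; it depends only on the blocks below $\gamma$. The intersection above is then the summand $1\otimes Z_{\gamma+1}$, whose complement is $J_\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:realize}]
We complete the induction. An element of $X_\gamma^+$ acts $Q_\gamma$-linearly on the center $Z(X_\gamma)$. By \eqref{E:anchor}, it preserves $\cN_\gamma=[Z(X_\gamma),P_*]$ and fixes it pointwise. It therefore induces an element of $Y^+$. Conversely, each element of $Y^+$ extends to $\cN_\gamma\rtimes\bar G$ by the identity on $\cN_\gamma$. Hence
\[X_\gamma^+=Z^1(\bar G,\cN_\gamma)\rtimes Y^+ .\]
Now $Y^+$ fixes the principal derivations, and it fixes $J_\gamma$ by Claims \ref{C:ambient} and \ref{C:normalizer}. With Claim \ref{C:derivations} we obtain $X_\gamma^+=\cN_{\gamma+1}\times J_\gamma\times Y'_\gamma=X_{\gamma+1}$, equivariantly. The map $X_\gamma\to X_\gamma^+$ is the projection on $\cN_\gamma$ and the inclusion on $Y_\gamma$, so the system is continuous. This proves \eqref{E:induction}.

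The centralizer in $X_\gamma$ of the abelian normal subgroup $\cN_\gamma\times\bigoplus_{\nu<\gamma}J_\nu$ is nilpotent of exponent dividing $4$, by (B3). So Lemma \ref{L:relative} applies, and $G_\gamma=X_\gamma\rtimes\Gamma_\gamma$ for all $\gamma$. By \eqref{E:anchor} and (B3), $G_{\theta+1}$ is centerless.

Finally, consider $F_\theta=M_\theta\oplus M_\theta$. Its diagonal $F^0$ is both the kernel and the image of $u_*-1$. For $\gamma>\theta$, an element $f\in F_\theta$ normalizes $Y_\gamma\rtimes Q$ exactly when $(u_*-1)f\in Y_\gamma$ and $(w-1)f\in Y_\gamma$ for every $w$ in the projection of $Y_\gamma$ to $W_\theta$. Hence $F_\theta\cap Y_{\theta+2}=F^0$. Since $W_\theta\leq Y_{\theta+2}$, induction on $\xi$ gives
\[(F_\theta\cap Y_{\theta+2+\xi})/F^0=\zeta_\xi(F_\theta/F^0),\]
where the upper central series is taken under $W_\theta$. Now $F_\theta/F^0\cong M_\theta$ is a finite sum of copies of $B^\vee$, on which $W_\theta$ acts as $\aut_R(B)$. So $G_{\theta+2+\xi}\to G_{\theta+2+\xi+1}$ is not surjective for any $\xi<\lambda$. Once a map in the tower is an isomorphism, so are all the later ones. Hence $\tau(G)\geq\lambda$.
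\end{proof}

\subsection{The example}

It remains to find an attainable module with a long upper central series. The notation of the previous two subsections is no longer in force.

If $B'$ is a reading of $B$, then so is $\Hom_{R'}(C',B')$ for any small bimodule $C'$, by the tensor--Hom adjunction. In particular, readings are closed under restriction of scalars, and under passing to a finite power with matrices over $R'$ acting.

\begin{lemma}\label{L:closure}
\begin{enumerate}
\item $B$ is rigid and attainable if and only if $B^\vee$ is. In that case each is a reading of the other.
\item If $B_i$ is a rigid attainable $R_i$-module for $i\in I$, where $|I|\leq\mu$, then $\prod B_i$ is attainable over the unitization of $\bigoplus R_i$. Its endomorphism ring is $\prod\End_{R_i}(B_i)$.
\item If $B_1$ and $B_2$ are rigid and attainable, and $B_1\otimes B_2$ is rigid over $R_1\otimes R_2$, then $B_1\otimes B_2$ is attainable.
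\end{enumerate}
\end{lemma}
\begin{proof}
(1) Rigidity transfers by Lemma \ref{L:slender}, and $B^\vee$ is a reading of $B$. Also $B=\Hom_\Lambda(B^\vee,S)$ is the common kernel in $B^{\vee\vee}$ of the differences between the two actions of the elements of $\Lambda$. These operators commute with $R$, so $B$ is a reading of $B^\vee$, with a cyclic $C$.

(2) Use (1) and rule (b). An endomorphism commutes with the coordinate projections, and so acts coordinatewise.

(3) Let $C=R_2^\vee$. Let $R_0\subseteq\End(C)$ be a small algebra containing the left and right multiplications and the matrix units for some basis. Then $C\otimes B_1$ is rigid over $R_0\otimes R_1$. Its dual $\Hom(C,B_1^\vee)$ is a reading of $B_1$, so by (1), $C\otimes B_1$ is a reading of a rigid attainable module. Rule (c) now shows that
\[\Hom_{R_2^\vee}(C\otimes B_1,B_2^\vee)=(B_1\otimes B_2)^\vee\]
is attainable. Apply (1) again.
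\end{proof}

Iterating $B\mapsto B^\vee$ gives large rigid modules. From one of them we shall make a free algebra on many generators act, and then imitate Hartley's module. Tensor powers of all degrees are needed at once, and we assemble them with an ultraproduct. The proof of Claim \ref{C:free} is Cohn's weak algorithm \cite[Chapter 2]{Cohn}.

\begin{proposition}\label{P:example}
For every $\alpha<\mu^+$ there is an attainable module whose dual has an upper central series of length at least $\beth_\alpha(\kappa)$ under its automorphism group.
\end{proposition}
\begin{proof}
We may assume $\alpha\geq2$. Put $\lambda=\beth_\alpha(\kappa)$. Let $B_0=S$, $B_{\beta+1}=B_\beta^\vee$, and $B_\delta=\prod_{\beta<\delta}B_\beta$ at limits. By Lemmas \ref{L:slender} and \ref{L:closure}, for $\beta<\mu^+$ the module $B_\beta$ is rigid and attainable, and its endomorphism ring has the form $k^I$ with $|I|\leq\mu$. Moreover $|B_\beta|\geq\beth_\beta(\kappa)$.

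Let $B=B_{\alpha+2}$, and let $\cE$ be its endomorphism ring. Some vector of $B$ is killed by no nonzero element of $\cE$: take a map $B_{\alpha+1}\to S$ that is nonzero on the image of each atom of $\cE$. Since $\cE$ is Boolean, $B$ embeds in $\prod_{\mathfrak m}B/\mathfrak mB$, where $\mathfrak m$ ranges over at most $2^{2^\kappa}\leq\lambda$ maximal ideals. As $|B|>2^\lambda$, we can fix $\mathfrak m$ such that $\bar B=B/\mathfrak mB$ has dimension at least $\lambda$.

Let $E=B\oplus B$. Let $R$ be the free algebra on the operators $(b,b')\mapsto(0,b')$ and $(b,b')\mapsto(rb',0)$, where $r$ ranges over the algebra acting on $B$. Regard $k$ as the $R$-module on which all these generators vanish. Then
\[\End_R(E)=\cE,\qquad\Hom_R(k,E)=B\oplus0=B,\qquad\Hom_R(E,k)=0 .\]
The module $E$ is rigid and attainable. For $X,X'\in\{k,E\}$ and any vector space $N$ we have $\Hom_R(X,X'\otimes N)=\Hom_R(X,X')\otimes N$. Indeed, evaluation at a single vector of $X$ is injective on $\Hom_R(X,X')$, so only finitely many coordinates of a homomorphism can be nonzero.

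For $d\leq n$ let $E_{n,d}=k^{\otimes d}\otimes E^{\otimes(n-d)}$, a module over $R^{\otimes n}$, and put $E_{n,d}=0$ for $d>n$. Applying the last identity to one tensor factor at a time gives
\begin{equation}\label{E:hom}
\Hom_{R^{\otimes n}}(E_{n,e},E_{n,d})=B^{\otimes(e-d)}\otimes\cE^{\otimes(n-e)}\qquad(d\leq e\leq n),
\end{equation}
and shows that there are no nonzero homomorphisms when $e<d$. Tensor powers of $\cE$ are Boolean, so these modules are rigid. By Lemma \ref{L:closure} they are attainable. Hence $E_d=\prod_nE_{n,d}$ is rigid and attainable over the unitization $\cR$ of $\bigoplus_nR^{\otimes n}$. Put
\[\Phi=\bigoplus_{d<\omega}E_d^\vee,\qquad W=\aut_{\cR^\vee}(\Phi).\]
The module $\Phi^\vee=\prod_dE_d^{\vee\vee}$ is attainable by rule (b). By Lemma \ref{L:slender} its automorphism group is identified with $W$, and its dual contains $\Phi$ as a $W$-submodule. So it suffices to show that the upper central series of $\Phi$ under $W$ has length at least $\lambda$.

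The components $E_d^\vee\to E_e^\vee$ of an element $w\in W$ are dual to $\cR$-homomorphisms $E_e\to E_d$, and vanish for $e<d$. So the diagonal components of $w$ are automorphisms, and hence identities. For $x\in E_d^\vee$, the vector $(w-1)x$ is therefore a finite sum of terms $x\circ j$ with $j\in\Hom_\cR(E_e,E_d)$ and $e>d$. Conversely, for each $j\in\Hom_\cR(E_{d+1},E_d)$ there is $w\in W$ with $(w-1)x=x\circ j$, since the map dual to $j$ has square zero on $\Phi$.

Let $\bar E=E/\mathfrak mE=\bar B\oplus\bar B$, and identify $\bar B$ with the first summand. Fix a nonprincipal ultrafilter on $\omega$, and form the ultraproducts over $n$
\[\bar E_d=\operatorname*{ulim}_n\bar E^{\otimes(n-d)},\qquad\cT_m=\operatorname*{ulim}_n\bar B^{\otimes m}.\]
Then $\bar E_d$ is a quotient of $E_d$, and $\cT=\bigoplus_m\cT_m$ is a graded algebra with $\cT_0=k$. An element of $\cT_m$ maps $\bar E_{d+m}$ to $\bar E_d$ by tensoring on the left. By \eqref{E:hom}, the maps $\bar E_{d+m}\to\bar E_d$ induced by $\cR$-homomorphisms are exactly these.

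For $m\geq1$, let $\cX_m$ be a basis of a complement of $\sum_{0<l<m}\cT_l\cT_{m-l}$ in $\cT_m$, and let $\cX=\bigcup_m\cX_m$. Every homogeneous element of positive degree is a finite sum of products $st$ with $s\in\cX$ and $t$ homogeneous.

\begin{claim}\label{C:free}
The multiplication map $\bigoplus_{s\in\cX}\bar E_{d+\deg s}\to\bar E_d$ is injective and is not surjective.
\end{claim}
\begin{proof}
Its image lies in the proper subspace of tensors whose first factor is in $\bar B$. Suppose that $\sum_{i\leq r}s_ip_i=0$, with the $s_i\in\cX$ distinct, the $p_i$ nonzero, and $m=\deg s_r$ the largest degree. In almost every coordinate $n$, choose a functional on $\bar E^{\otimes(n-d-m)}$ taking the value $1$ on $p_r$. Apply it to the last $n-d-m$ tensor factors, and project each of the first $m$ factors to $\bar B$. In the ultraproduct this gives $s_r=\sum_{i<r}s_it_i$ with $t_i\in\cT_{m-\deg s_i}$, contrary to the choice of $\cX_m$.
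\end{proof}

Since $\dim\cT_1\geq\lambda$, there are distinct $s_\eta\in\cX_1$ for $\eta<\lambda$. By Claim \ref{C:free} and recursion on $\xi<\lambda$, we can choose nonzero functionals $x_{d,\xi}$ on $\bar E_d$, for all $d$, such that
\[x_{d,\xi}\circ s_\eta=x_{d+1,\eta}\quad(\eta<\xi),\qquad x_{d,\xi}\circ s=0\quad\text{for all other }s\in\cX .\]
By induction on $\xi$, if $t\in\cT_m$ and $m\geq1$, then $x_{d,\xi}\circ t$ lies in the span of the $x_{d+m,\eta}$ with $\eta<\xi$.

Regard $x_{d,\xi}$ as an element of $E_d^\vee$, through a fixed line in $S$. For every $w\in W$, the vector $(w-1)x_{d,\xi}$ lies in the span of the $x_{e,\eta}$ with $\eta<\xi$. For each $\eta<\xi$ there is $w\in W$ with $(w-1)x_{d,\xi}=x_{d+1,\eta}$. A final induction gives $x_{d,\xi}\in\zeta_{\xi+1}(\Phi)\setminus\zeta_\xi(\Phi)$ for all $\xi<\lambda$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\kappa$ be an infinite cardinal and $\alpha$ an ordinal which is countable or satisfies $|\alpha|^{\aleph_0}\leq\kappa$. Then there is a group $G$ of cardinality $\kappa$ with $\tau(G)\geq\beth_\alpha(\kappa)$, such that $G_\gamma$ is centerless for some $\gamma<\kappa^+$.
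\end{theorem}
\begin{proof}
Take $\mu=|\alpha|+\aleph_0$, and apply Proposition \ref{P:realize} to the module given by Proposition \ref{P:example}.
\end{proof}

\begin{corollary}\label{C:main}
\begin{enumerate}
\item There is no ordinal $\xi$ such that $\tau(G)\leq\beth_\xi(|G|)$ for all infinite groups $G$.
\item Let $\kappa=\aleph_0$ or $\kappa^{\aleph_0}=\kappa$. The supremum of $\tau(G)$, over the groups of cardinality $\kappa$ that become centerless before stage $\kappa^+$, is $\beth_{\kappa^+}(\kappa)$.
\item Let $\lambda$ be an uncountable cardinal such that $|G|<\lambda$ implies $\tau(G)<\lambda$. Then $\lambda=\beth_\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Take $\alpha=\xi+1$ and $\kappa=2^{|\xi|+\aleph_0}$.

(2) The lower bound is the theorem. For the upper bound, $|G_\gamma|\leq\beth_\gamma(\kappa)$ for all $\gamma$. If $G_\gamma$ is centerless, the theorems of Wielandt and Thomas therefore give $\tau(G)<\beth_{\gamma+1}(\kappa)^+$.

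(3) The case $\alpha=1$ shows that $\lambda$ is a strong limit. For $\xi<\lambda$ we may then take $\alpha=\xi$ and $\kappa=2^{|\xi|+\aleph_0}<\lambda$, which gives $\beth_\xi<\lambda$.
\end{proof}

\end{document}
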